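\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\title[Twisted type equations via linear estimates]{A short proof of the $C^{2,\alpha}$ estimate for equations of twisted type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\osc}{osc}
\newcommand{\del}{\partial}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{abstract}
We give a short proof of Collins' interior $C^{2,\alpha}$ estimate for elliptic equations of twisted type, a class which includes smooth equations of the form convex + concave. The proof uses only linear estimates. It needs neither the Evans--Krylov theorem, nor the solvability of a nonlinear Dirichlet problem, nor a small perturbation theorem.
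\end{abstract}

\maketitle

\section{Introduction}

This note concerns interior $C^{2,\alpha}$ estimates for smooth solutions of a uniformly elliptic equation
\begin{equation}\label{eq: main}
F(D^2u)=0 \qquad \text{in } B_1\subset\mathbb{R}^n .
\end{equation}
When $F$ is convex or concave, Evans \cite{E} and Krylov \cite{Kr} showed that a bound for $D^2u$ implies an interior H\"older bound for $D^2u$. The examples of Nadirashvili--Vl\u adu\c t \cite{NV} show that some structural assumption on $F$ is needed.

Several nonconvex structures are known to suffice. Caffarelli--Yuan \cite{CY} treated equations whose level set has strictly convex sections by the planes of constant trace. Cabr\'e--Caffarelli \cite{CC1} treated the minimum of a convex and a concave operator, and Streets--Warren \cite{SW} the twisted Monge--Amp\`ere equation. Building on \cite{CY} and on joint work with Sz\'ekelyhidi \cite{CS}, Collins \cite{Co} proved the estimate for all equations of \emph{twisted type}. Pingali \cite{P} followed the same scheme for equations with several weakly concave terms. Our purpose is to give a simpler proof of Collins' theorem.

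Let $u$ be a smooth solution of \eqref{eq: main} with bounded Hessian, and put $\mathcal{K}=D^2u(B_1)$. We regard $DF=(F^{ij})$ as a symmetric matrix and $D^2F$ as a bilinear form on symmetric matrices. Matrices carry the Euclidean norm.

\begin{defn}\label{defn: twisted}
Equation \eqref{eq: main} is of \emph{twisted type} along $u$, with constants $\lambda,\Lambda,\gamma>0$, if $F=F_\cup+F_\cap$, where $F_\cup$ and $F_\cap$ are $C^2$ near $\overline{\mathcal K}$, and there is a function $G$, of class $C^2$ near $F_\cap(\mathcal K)$, such that at each point of $\mathcal K$
\begin{enumerate}
\item[(T1)] $\lambda I\leq DF\leq\Lambda I$, \ $DF_\cup\geq\lambda I$, \ and $DF_\cap\geq0$;
\item[(T2)] $D^2F_\cup\geq0$ and $D^2(G\circ F_\cap)\leq0$;
\item[(T3)] $G'(F_\cap)\geq\gamma$ and $G''(F_\cap)\leq0$.
\end{enumerate}
\end{defn}

These conditions are the hypotheses of \cite[Theorem 1.3]{Co}, restricted to the Hessians that $u$ actually attains. In the notation of \cite{Co}, where $G'\geq Q>0$, one may take $\gamma=\inf_{B_1}Q(F_\cap(D^2u))$. Set
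\[
K=\|D^2u\|_{L^\infty(B_1)},\qquad \Gamma=\osc_{B_1}G(F_\cap(D^2u)).
\]
Since $DF$ is continuous on the compact set $\overline{\mathcal K}$, there is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
|DF(M)-DF(M')|\leq\omega(|M-M'|)\qquad\text{for } M,M'\in\mathcal K .
\]

\begin{thm}[Collins]\label{thm: main}
Let \eqref{eq: main} be of twisted type along the smooth solution $u$, with $K,\Gamma<\infty$. Then for each $\alpha\in(0,1)$,
\[
\|D^2u\|_{C^\alpha(B_{1/2})}\leq C(n,\lambda,\Lambda,\alpha,\gamma,\Gamma,K,\omega).
\]
More precisely, there are $\epsilon,C>0$, depending only on $n,\lambda,\Lambda,\alpha$, such that for every $\delta>0$ with $\omega(\delta)\leq\epsilon$,
\begin{equation}\label{eq: explicit}
\|D^2u\|_{C^\alpha(B_{1/2})}\leq CK\exp\Big(C\,\frac{K+\Gamma/\gamma}{\delta}\Big).
\end{equation}
\end{thm}

Our list of constants differs in two ways from the one in the arXiv version of \cite{Co}. It omits $F_\cup(0)$, which is not needed, and it includes $\omega$. Dependence on the smoothness of $F$ is implicit in \cite{Co}, where the last step invokes Savin's theorem \cite{S}, whose constants involve a bound for $D^2F$. It cannot be avoided: Proposition~\ref{prop: omega} shows that the statement is false without it, even when $F_\cap=0$.

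We recall two examples from \cite{Co}.

\begin{ex}
The equation $\Delta u+\sigma_k(D^2u)=1$ is of twisted type along any $k$-convex solution with bounded Hessian and $\sigma_k(D^2u)>0$. Take $F_\cup=\Tr-1$, $F_\cap=\sigma_k$ and $G(t)=t^{1/k}$.
\end{ex}

\begin{ex}
Consider the equation $\log\det D^2_xu-\log\det(-D^2_yu)=0$ of \cite{SW}. Suppose that $D^2u$ is bounded and that the eigenvalues of $D^2_xu$ and $-D^2_yu$ lie in $[\lambda,\lambda^{-1}]$. Then Definition~\ref{defn: twisted} holds with $G(t)=t$ and
\[
F_\cup(M)=-\log\det(-M_{yy})+\lambda\Tr M_{xx},\qquad
F_\cap(M)=\log\det M_{xx}-\lambda\Tr M_{xx}.
\]
Our conditions are imposed only on $\mathcal K$, so the extension of $F_\cup$ to all matrices constructed in \cite{Co} is not needed.
\end{ex}

Let $L$ be the linearization of \eqref{eq: main} at $u$. Collins observed that $G(F_\cap(D^2u))$ is a supersolution of $L$. As in \cite{CY}, he used the weak Harnack inequality to find a scale at which $F_\cup(D^2u)$ is nearly constant in measure. He then solved a Dirichlet problem for $F_\cup$, applied the Evans--Krylov theorem to its solution, corrected the resulting quadratic polynomial so that it solves \eqref{eq: main}, and applied a small perturbation theorem.

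Two observations remove these last four steps. First, Collins' differential inequality has a term to spare, and this term absorbs a small multiple of any pure second derivative $u_{ee}$. This gives enough supersolutions to recover the whole Hessian. Second, the weak Harnack inequality then shows that the coefficients of $L$ are nearly constant in measure at \emph{all but boundedly many} scales. That is enough for a $C^{1,\alpha}$ estimate for the linear equation $Lu_i=0$, because each exceptional scale costs only a fixed factor.

The remaining ideas are known. Applying the weak Harnack inequality to a finite family of second order quantities goes back to \cite{E,Kr}. For the twisted Monge--Amp\`ere equation, \cite{SW} obtains such a family from the partial Legendre transform, and combinations of a pure second derivative with a Laplace-type term occur in the Hessian bounds of Fang--Jordan \cite{FJ}. Lemma~\ref{lem: approx} and its iteration are the linear case of Caffarelli's perturbation method \cite{Ca}. Counting exceptional scales by means of a monotone quantity is familiar from, for instance, Cheeger--Naber \cite{CN}.

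Section 2 contains the entire proof. Section 3, which is not needed for it, records a rigidity statement and explains why $\omega$ must appear.

\section{Proof of Theorem~\ref{thm: main}}

Write $a^{ij}(x)=F^{ij}(D^2u(x))$, $L=a^{ij}\del_i\del_j$ and $X_i=D^2u_i$, with summation over repeated indices. Differentiating \eqref{eq: main} once and twice gives
\begin{equation}\label{eq: diff}
Lu_i=0,\qquad Lu_{ij}=-D^2F(X_i,X_j).
\end{equation}
For $e\in\mathbb R^n$, let $u_{ee}=\langle D^2u\,e,e\rangle$. The case $e=0$ of the following lemma is \cite[Lemma 2.1]{Co}. All of the structure of the equation is used here and nowhere else.

\begin{lem}\label{lem: key}
For every $e\in\mathbb R^n$ with $|e|\leq1$, the function
\[
w_e=\frac{1}{\lambda\gamma}\,G(F_\cap(D^2u))+u_{ee}
\]
satisfies $Lw_e\leq0$ in $B_1$.
\end{lem}

\begin{proof}
Put $H=G\circ F_\cap$ and compute at a fixed point. By (T2) and (T3), the bilinear forms
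\[
-D^2H\qquad\text{and}\qquad G'D^2F-D^2H=G'D^2F_\cup-G''\,DF_\cap\otimes DF_\cap
\]
are positive semidefinite. Hence so are the $n\times n$ matrices
\[
P_{ij}=-D^2H(X_i,X_j),\qquad R_{ij}=(G'D^2F-D^2H)(X_i,X_j).
\]
By \eqref{eq: diff} we have $G'Lu_{ij}=P_{ij}-R_{ij}$, and therefore
\[
Lu_{ee}\leq\frac{\langle Pe,e\rangle}{G'}\leq\frac{\Tr P}{\gamma}.
\]
On the other hand, the chain rule and (T1) give
\begin{align*}
L[H(D^2u)]&=G'F_\cap^{ij}Lu_{ij}+a^{ij}D^2H(X_i,X_j)\\
&=F_\cap^{ij}(P_{ij}-R_{ij})-(F_\cup^{ij}+F_\cap^{ij})P_{ij}\\
&=-F_\cup^{ij}P_{ij}-F_\cap^{ij}R_{ij}\;\leq\;-\lambda\Tr P .
\end{align*}
Divide this inequality by $\lambda\gamma$ and add it to the previous one.
\end{proof}

We will use three standard linear estimates. They hold for $C^2$ functions and any operator $L=a^{ij}\del_i\del_j$ with continuous symmetric coefficients satisfying $\lambda I\leq a\leq\Lambda I$. The positive constants $C,p,\beta$ depend only on $n,\lambda,\Lambda$.
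\begin{enumerate}
\item[(a)] \emph{Weak Harnack inequality} \cite[Theorem 9.22]{GT}. If $w\geq0$ and $Lw\leq0$ in $B_{2r}$, then for all $t>0$,
\[
|\{w>t\}\cap B_r|\leq C\big(t^{-1}\textstyle\inf_{B_r}w\big)^p\,|B_r|.
\]
\item[(b)] \emph{H\"older estimate} \cite[Corollary 9.24]{GT}. If $Lv=0$ in $B_1$, then
\[
\|v\|_{C^\beta(B_{1/2})}\leq C\|v\|_{L^\infty(B_1)}.
\]
\item[(c)] \emph{Alexandroff--Bakelman--Pucci estimate} \cite[Theorem 9.1]{GT}. If $s\leq1$ and $z\in C^2(\overline{B_s})$, then
\[
\sup_{B_s}|z|\leq\sup_{\del B_s}|z|+C\|Lz\|_{L^n(B_s)}.
\]
\end{enumerate}

For $0<\epsilon<1$, call a ball $B$ \emph{$\epsilon$-good} for $L$ if it has a measurable subset $Z$ with
\[
|B\setminus Z|\leq\epsilon|B|\qquad\text{and}\qquad |a(x)-a(y)|\leq\epsilon\quad\text{for all }x,y\in Z .
\]

\begin{prop}\label{prop: count}
Assume the hypotheses of Theorem~\ref{thm: main}, and let $L$ be the linearized operator. Let $0<\epsilon<1$ and $0<\theta\leq1/2$, put $r_k=\theta^k/4$, and let $\delta>0$ satisfy $\omega(\delta)\leq\epsilon$. Then for each $x_0\in B_{1/2}$, the ball $B_{r_k}(x_0)$ is $\epsilon$-good for all but at most
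\[
N=C(n,\lambda,\Lambda,\epsilon)\,\frac{K+\Gamma/\gamma}{\delta}
\]
values of $k\geq0$.
\end{prop}

\begin{proof}
All balls in this proof are centered at $x_0$. Let $e$ range over the finite set consisting of $0$ and the vectors $(e_i+e_j)/2$, $1\leq i\leq j\leq n$, where $e_1,\dots,e_n$ is the standard basis. Put
\[
m_e(r)=\inf_{B_r}w_e,\qquad d(r)=\sum_e\big(m_e(r)-m_e(2r)\big).
\]
Each $m_e$ is nonincreasing and $2r_{k+1}\leq r_k$, so $0\leq m_e(r_k)-m_e(2r_k)\leq m_e(2r_{k+1})-m_e(2r_k)$. Summing over $k$ and $e$ gives
\begin{equation}\label{eq: sum}
\sum_{k\geq0}d(r_k)\leq\sum_e\osc_{B_{1/2}(x_0)}w_e\leq C(n,\lambda)\,(K+\Gamma/\gamma).
\end{equation}

Fix $r\leq1/4$, let $t=\delta/(6n)$, and define
\[
Z=\{x\in B_r:\ w_e(x)\leq m_e(2r)+t\ \text{ for every } e\}.
\]
On $Z$ each $w_e$ oscillates by at most $t$, so $u_{ee}=w_e-w_0$ oscillates by at most $2t$. For $e=(e_i+e_j)/2$ we have $u_{ij}=2u_{ee}-\frac12(u_{ii}+u_{jj})$, so each $u_{ij}$ oscillates by at most $6t$. Thus for $x,y\in Z$ we have $|D^2u(x)-D^2u(y)|\leq\delta$, and hence $|a(x)-a(y)|\leq\epsilon$.

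By Lemma~\ref{lem: key}, the functions $w_e-m_e(2r)$ are nonnegative supersolutions in $B_{2r}$. Their infima over $B_r$ are at most $d(r)$, so (a) gives
\[
|B_r\setminus Z|\leq C\big(d(r)/t\big)^p|B_r| .
\]
It follows that $B_r$ is $\epsilon$-good whenever $d(r)\leq c\,\delta$, for a suitable $c=c(n,\lambda,\Lambda,\epsilon)>0$. By \eqref{eq: sum}, the number of $k$ with $d(r_k)>c\,\delta$ is at most $N$.
\end{proof}

For a bounded function $v$ on a ball $B$, let
\[
E(v,B)=\min_{\ell\text{ affine}}\ \sup_B|v-\ell| .
\]
The next lemma is standard (compare \cite{Ca}). We include the proof for completeness.

\begin{lem}\label{lem: approx}
Given $\alpha\in(0,1)$, there are $\theta\in(0,1/4]$ and $\epsilon\in(0,1)$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. Let $L$ be any operator as in \textup{(a)--(c)}. If $B_r(x_0)$ is $\epsilon$-good for $L$, and $v$ is a bounded $C^2$ solution of $Lv=0$ in $B_r(x_0)$, then
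\[
E(v,B_{\theta r}(x_0))\leq\theta^{1+\alpha}E(v,B_r(x_0)).
\]
\end{lem}

\begin{proof}
Let $\bar a$ be a constant matrix with $\lambda I\leq\bar a\leq\Lambda I$. If $\bar a^{ij}h_{ij}=0$ and $|h|\leq1$ in $B_{1/2}$, then $|D^2h|\leq C(n,\lambda,\Lambda)$ in $B_{1/4}$, since $h$ is harmonic after a linear change of variables. By Taylor's theorem we can fix $\theta\leq1/4$ so that all such $h$ satisfy
\begin{equation}\label{eq: harmonic}
E(h,B_\theta)\leq\tfrac12\theta^{1+\alpha}.
\end{equation}

Suppose that no $\epsilon$ works for this $\theta$. After rescaling, subtracting affine functions and normalizing, we obtain operators $L_k$, with coefficients $a_k$, for which $B_1$ is $(1/k)$-good, and solutions of $L_kv_k=0$ in $B_1$ with
\[
|v_k|\leq1,\qquad E(v_k,B_\theta)>\theta^{1+\alpha}.
\]
Choose a point $y_k$ in the corresponding set $Z_k$. Along a subsequence $a_k(y_k)$ converges to a matrix $\bar a$, and then $a_k\to\bar a$ in $L^n(B_1)$. By (b), we may also assume that $v_k\to v$ uniformly on $\overline{B_{1/2}}$.

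Let $h$ solve $\bar a^{ij}h_{ij}=0$ in $B_{1/2}$ with the continuous boundary values $v$. For each $s<1/2$,
\[
L_k(v_k-h)=(\bar a^{ij}-a_k^{ij})h_{ij}\longrightarrow0\qquad\text{in }L^n(B_s),
\]
so (c) gives $\sup_{B_s}|v-h|\leq\sup_{\del B_s}|v-h|$. Letting $s\to1/2$ shows that $v=h$. Hence $E(h,B_\theta)\geq\theta^{1+\alpha}$, which contradicts \eqref{eq: harmonic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $\theta,\epsilon$ from Lemma~\ref{lem: approx}, take $\delta>0$ with $\omega(\delta)\leq\epsilon$, and let $r_k$ and $N$ be as in Proposition~\ref{prop: count}. Let $v=u_i$, so that $Lv=0$ and $|Dv|\leq K$. Fix $x\in B_{1/2}$ and put $E_k=E(v,B_{r_k}(x))$.

We have $E_0\leq K$, and $E_{k+1}\leq E_k$ for every $k$. By Proposition~\ref{prop: count} and Lemma~\ref{lem: approx}, we have $E_{k+1}\leq\theta^{1+\alpha}E_k$ for all but at most $N$ values of $k$. Therefore $E_k\leq K\theta^{(1+\alpha)(k-N)}$. Comparing a general radius with the next larger $r_k$, we obtain
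\begin{equation}\label{eq: decay}
E(v,B_r(x))\leq Ar^{1+\alpha}\quad\text{for } x\in B_{1/2},\ 0<r\leq\tfrac14,\qquad A=16K\theta^{-2N-2}.
\end{equation}

This is the usual characterization of $C^{1,\alpha}$, and we recall the argument. Let $\xi(x,r)$ be the gradient of a best affine approximation to $v$ on $B_r(x)$. If $x,y\in B_{1/2}$ and $|x-y|\leq s\leq1/8$, then $B_s(y)\subset B_{2s}(x)$, and comparing the two approximations on $B_s(y)$ gives
\begin{equation}\label{eq: slopes}
|\xi(y,s)-\xi(x,2s)|\leq5As^\alpha .
\end{equation}
Since $v$ is differentiable, $\xi(x,r)\to Dv(x)$ as $r\to0$. Taking $y=x$ in \eqref{eq: slopes} and summing over dyadic radii gives $|\xi(x,r)-Dv(x)|\leq CAr^\alpha$ for $r\leq1/4$. Taking $s=|x-y|$ in \eqref{eq: slopes} now gives
\[
|Dv(x)-Dv(y)|\leq CA|x-y|^\alpha
\]
when $|x-y|\leq1/8$. For $|x-y|>1/8$ the same bound follows from $|Dv|\leq K\leq A$. Thus $\|D^2u\|_{C^\alpha(B_{1/2})}\leq CA$, which is \eqref{eq: explicit}.
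\end{proof}

\section{Applications and Extensions}

As in \cite[Lemma 3.1]{Co}, the estimate implies a rigidity statement for entire solutions.

\begin{cor}
Let $u$ be a smooth solution of $F(D^2u)=0$ on $\mathbb R^n$ for which $D^2u$ and $G(F_\cap(D^2u))$ are bounded. If Definition~\ref{defn: twisted} holds with $\mathcal K=D^2u(\mathbb R^n)$, then $u$ is a polynomial of degree at most two.
\end{cor}

\begin{proof}
Theorem~\ref{thm: main} applies to $\rho^{-2}u(\rho x)$ with constants independent of $\rho$. Hence $[D^2u]_{C^\alpha(B_{\rho/2})}\leq C\rho^{-\alpha}$, and we let $\rho\to\infty$.
\end{proof}

Finally, we show that Theorem~\ref{thm: main} does not extend to a bound independent of $\omega$. A smooth, convex, uniformly elliptic operator $F$ is of twisted type with $F_\cap=0$, $G(t)=t$, $\gamma=1$ and $\Gamma=0$. So along the following sequence, all of $n,\lambda,\Lambda,\alpha,\gamma,\Gamma,F_\cup(0)$ and $K$ stay fixed.

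\begin{prop}\label{prop: omega}
Let $\alpha\in(0,1)$. There are constants $0<\lambda<\Lambda$, smooth convex operators $F_k$ with $F_k(0)=0$ and $\lambda I\leq DF_k\leq\Lambda I$, and smooth solutions of $F_k(D^2u_k)=0$ in $B_1\subset\mathbb R^4$, such that
\[
\|D^2u_k\|_{L^\infty(B_1)}=1\qquad\text{and}\qquad\|D^2u_k\|_{C^\alpha(B_{1/2})}\to\infty .
\]
\end{prop}

\begin{proof}
Fern\'andez-Real \cite[Theorem 1.1]{FR} proved that for each $\sigma\in(0,1)$ there are positive definite matrices $A_1,A_2$ and a nonzero function $u\in C^{2,\sigma}_{\rm loc}(\mathbb R^4)$, homogeneous of degree $2+\sigma$, with
\[
\max\{\Tr(A_1D^2u),\Tr(A_2D^2u)\}=0 .
\]
Take $\sigma<\alpha$, so that $u\notin C^{2,\alpha}(B_{1/2})$, and choose $\lambda<\Lambda$ with $\lambda I\leq A_1,A_2\leq\Lambda I$. The operators
\[
\Phi_k(M)=\frac1k\log\frac{e^{k\Tr(A_1M)}+e^{k\Tr(A_2M)}}{2}
\]
are smooth and convex, and they vanish at $0$. Each $D\Phi_k(M)$ is a convex combination of $A_1$ and $A_2$, and $|\Phi_k(D^2u)|\leq(\log2)/k$.

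By the theory of convex equations \cite[Chapters 6 and 9]{CC}, the problem $\Phi_k(D^2v_k)=0$ in $B_2$, $v_k=u$ on $\del B_2$, has a solution which is continuous in $\overline{B_2}$ and smooth in $B_2$, and it satisfies
\[
K_k:=\|D^2v_k\|_{L^\infty(B_1)}\leq C(\lambda,\Lambda)\|v_k\|_{L^\infty(B_2)} .
\]
The maximum principle gives $v_k\to u$ uniformly. Hence $K_k$ is bounded, and it is positive for large $k$ because $u$ is not affine. Moreover $\|D^2v_k\|_{C^\alpha(B_{1/2})}\to\infty$, since a bounded subsequence would force $u\in C^{2,\alpha}(B_{1/2})$. Now take $u_k=v_k/K_k$ and $F_k(M)=\Phi_k(K_kM)/K_k$.
\end{proof}

We do not know whether $\omega$ can be dropped when $\alpha$ is small in terms of $n,\lambda,\Lambda$. Neither the proof above nor the one in \cite{Co} gives this.

\end{document}
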